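\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hes}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Compact Lorentzian Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify compact three-dimensional Lorentzian Ricci solitons whose Ricci operator has three equal eigenvalues, with no symmetry assumption. None is shrinking, the expanding ones are locally homogeneous, and the steady ones are locally homogeneous or plane waves on torus bundles. We also show that compact non-Einstein Lorentzian gradient Ricci solitons of constant scalar curvature exist exactly in the steady case and in dimension at least four.
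\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Riemannian manifold $(M,g)$ is called a \emph{Ricci soliton} if
\begin{equation}\label{soliton}
\mathcal{L}_Xg+Ric=\lambda g
\end{equation}
for some vector field $X$ and some constant $\lambda$. The cases $\lambda>0$, $\lambda=0$ and $\lambda<0$ are called \emph{shrinking}, \emph{steady} and \emph{expanding}. The soliton is \emph{gradient} if one can take $X=\frac12\nabla f$, and \emph{non-trivial} if $g$ is not Einstein. All manifolds are smooth, connected and without boundary.

Compact Riemannian Ricci solitons are very rigid. By the work of Hamilton, Ivey and Perelman they are gradient, they are Einstein unless shrinking, and in dimension three they have constant curvature (see \cite{Cao}). The proofs depend on ellipticity, and it is natural to ask what replaces these theorems in Lorentzian signature.

Brozos-V\'azquez, Calvaruso, Garc\'{\i}a-R\'{\i}o and Gavino-Fern\'andez \cite{BCGG} studied left-invariant solutions of \eqref{soliton} on three-dimensional Lorentzian Lie groups. They found solitons of all three kinds, and observed that the non-trivial ones have three equal Ricci eigenvalues. On unimodular groups, the non-trivial solitons with $g$ and $X$ left-invariant are exactly those given, in an orthonormal basis of signature $(++-)$, by
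\[
(\mathfrak g_{II})\quad
[e_1,e_2]=\tfrac12e_2-(\beta-\tfrac12)e_3,\quad
[e_1,e_3]=-(\beta+\tfrac12)e_2-\tfrac12e_3,\quad
[e_2,e_3]=\alpha e_1,
\]
with $\alpha=\beta\ne0$ or $\alpha=0\neq\beta$, and by
\[
(\mathfrak g_{III})\quad
[e_1,e_2]=-\tfrac{e_1}{\sqrt2}-\alpha e_3,\quad
[e_1,e_3]=-\tfrac{e_1}{\sqrt2}-\alpha e_2,\quad
[e_2,e_3]=\alpha e_1+\tfrac{e_2-e_3}{\sqrt2}.
\]
Here $\lambda=-\frac12\alpha^2$. The group is $\widetilde{SL}(2,\R)$ if $\alpha\ne0$ and $E(1,1)$ if $\alpha=0$. The field $X$ is spacelike, except for $\mathfrak g_{III}$ with $\alpha=0$, where it is null.

These solitons descend to compact quotients. Jamreh and Nadjafikhah \cite{JN1,JN2} found compact non-gradient steady solitons with a parallel null vector field, and further compact steady examples appear in \cite{GRV}. All of these come from an ansatz with symmetry. We know of no earlier classification of compact Lorentzian solitons without such an ansatz, and of no earlier non-trivial compact steady gradient example.

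We keep only the pointwise condition on the eigenvalues, and show that compactness then forces the symmetry. To state the result, consider the plane wave
\begin{equation}\label{rosen}
g_\rho=2\,du\,dw+\rho(u)^2dy^2\qquad\text{on } I\times\R^2,
\end{equation}
where $\rho>0$ on the open interval $I$. Let $\Gamma_0$ be a lattice in the group $\R^2$ of translations in $(y,w)$. Let $\Phi$ be an isometry which preserves orientation and time orientation, normalizes $\R^2$ and $\Gamma_0$, and has no fixed point on $I$. We call the compact quotient by $\langle\Gamma_0,\Phi\rangle$ a \emph{plane wave torus bundle}. Its \emph{monodromy} is the action of $\Phi$ on $\Gamma_0$.

\begin{theorem}\label{th:1}
Let $(M,g)$ be a compact, oriented and time-oriented Lorentzian three-manifold which is not Einstein, and whose Ricci operator has three equal eigenvalues at each point. Then $(M,g)$ is a Ricci soliton if and only if it is one of the following:
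\begin{enumerate}
\item[i)] a quotient $\Gamma\backslash\widetilde{SL}(2,\R)$, with the left-invariant metric given by $\mathfrak g_{II}$ with $\alpha=\beta\neq0$, or by $\mathfrak g_{III}$ with $\alpha\ne0$;
\item[ii)] a quotient $\Gamma\backslash E(1,1)$, with the left-invariant metric given by $\mathfrak g_{II}$ with $\alpha=0\ne\beta$;
\item[iii)] a plane wave torus bundle whose monodromy is not the identity.
\end{enumerate}
The soliton is expanding in case i), and steady in cases ii) and iii).
\end{theorem}

The orientability assumptions always hold on a cover of degree at most four. The eigenvalue and the Segre type are not assumed constant, and $g$ may have constant curvature on an open set. By Lemma~\ref{integral}, a compact soliton satisfies the hypothesis on the eigenvalues exactly when it has constant scalar curvature and real Ricci eigenvalues.

Case iii) consists of two families, each depending on an arbitrary function. The family with unipotent monodromy has a parallel null vector field and belongs to the setting of \cite{JN1,JN2}. The family with hyperbolic monodromy contains the quotients of $\mathfrak g_{III}$ with $\alpha=0$.

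No compact Lorentzian manifold has constant positive curvature \cite{CM,Kl}. Hence we obtain the following counterpart of the Hamilton--Ivey theorem.

\begin{theorem}\label{th:2}
A compact three-dimensional Lorentzian Ricci soliton with constant scalar curvature and real Ricci eigenvalues is never shrinking. If it is expanding, then it is locally homogeneous. If it is non-trivial, then it is finitely covered by a compact quotient of the Heisenberg group, $E(1,1)$ or $\widetilde{SL}(2,\R)$.
\end{theorem}

None of the solitons in Theorem~\ref{th:1} is gradient. This changes in dimension four.

\begin{theorem}\label{th:3}
There is a non-trivial compact $n$-dimensional Lorentzian gradient Ricci soliton with constant scalar curvature and soliton constant $\lambda$ if and only if $\lambda=0$ and $n\geq4$. It can be chosen geodesically complete.
\end{theorem}

Compact solitons with non-constant scalar curvature, and non-gradient ones with non-real Ricci eigenvalues, are not treated here.

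The main tool is Poincar\'e recurrence, applied to $X$ and to a null vector field determined by the Ricci tensor. This field is studied in Section~\ref{s:null}. The locally homogeneous cases of Theorem~\ref{th:1} are obtained in Section~\ref{s:hom}, and the plane waves in Section~\ref{s:waves}. Theorem~\ref{th:3} is proved in Section~\ref{s:grad}.

\section{Compact manifolds with three equal Ricci eigenvalues}\label{s:null}

Put $S=Ric-\lambda g$, and use the same letter for the associated operator. Products of one-forms are symmetric, so that $du\,dx=\frac12(du\otimes dx+dx\otimes du)$.

\subsection{Two consequences of compactness}

\begin{lemma}\label{integral}
For a compact Ricci soliton of dimension $n\ge3$, the following are equivalent:
\begin{enumerate}
\item[a)] the Ricci eigenvalues are all equal at each point;
\item[b)] the scalar curvature is constant and the Ricci eigenvalues are real;
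\item[c)] $S$ is nilpotent at each point.
\end{enumerate}
In this case $\dv X=0$ and $\dv S=0$.
\end{lemma}

\begin{proof}
Since $S=-\mathcal L_Xg$, we have $\tr S=-2\dv X$ and $\int\tr S=0$. The Einstein tensor is divergence-free, so its product with $\mathcal L_Xg$ has integral zero. This gives
\[
\textstyle\int_M\tr S^2=\frac12\int_M(\tr S)^2.
\]
If $S$ has a single eigenvalue $s$, then $(n-\frac12n^2)\int s^2=0$, and so $s=0$. Under b), $\tr S=0$ and $\tr S^2\ge0$, so again all eigenvalues of $S$ vanish. The remaining claims are immediate.
\end{proof}

\begin{lemma}\label{rec}
Let $Y$ be a complete divergence-free vector field on an open subset $O$ of a compact pseudo-Riemannian manifold, and let $q\in C^\infty(O)$.
\begin{enumerate}
\item[a)] If $Y(q)$ is constant along the orbits of $Y$, then $Y(q)=0$.
\item[b)] If $Y(q)=bq$ for a constant $b\neq0$, then $q=0$.
\item[c)] If $Y(q)$ is bounded, then $\int_OY(q)=0$.
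\end{enumerate}
\end{lemma}

\begin{proof}
The flow $\phi_t$ of $Y$ preserves a finite volume, so recurrent points are dense. This gives a) and b). In c), the functions $(q\circ\phi_t-q)/t$ are uniformly bounded, have integral $\int_OY(q)$, and tend to zero in measure as $t\to\infty$.
\end{proof}

\subsection{The null vector field}

Until the end of Section~\ref{s:waves}, $(M,g)$ is a compact, oriented and time-oriented Lorentzian three-manifold on which $S$ is nilpotent and not identically zero. Fix a unit timelike vector field $T$. Boundedness, lengths and areas refer to the Riemannian metric $g+2(T^\flat)^2$.

We distinguish two cases, named after the generic Segre type.
\begin{enumerate}
\item[] \emph{Type $\{3\}$}: $S^2\not\equiv0$. On $U=\{S^2\ne0\}$ we have $S=2k^\flat m_0^\flat$, with $k$ null and $m_0$ a unit vector field orthogonal to $k$.
\item[] \emph{Type $\{21\}$}: $S^2\equiv0$. On $U=\{S\neq0\}$ we have $S=\pm(k^\flat)^2$, with $k$ null.
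\end{enumerate}
We take $k$ future-pointing. It is then unique, smooth and bounded on $U$, and it tends to zero at $\partial U$.

Orient $k^\perp/k$, using $m_0$ in type $\{3\}$. The letter $m$ will denote any positive unit section of $k^\perp$. It determines a null vector field $\ell$ with $g(k,\ell)=1$ and $g(m,\ell)=0$.

\begin{lemma}\label{kundt}
The field $k$ is complete and divergence-free on $U$, and
\begin{equation}\label{nablak}
\nabla k^\flat=c\,m^\flat\otimes k^\flat-a\,k^\flat\otimes m^\flat+f\,k^\flat\otimes k^\flat
\end{equation}
for some functions $a,c,f$. Here the first slot is the direction of differentiation.
\end{lemma}

\begin{proof}
Let $\theta=g(\nabla_mk,m)$. In type $\{21\}$, the equation $\dv S=0$ reads $\nabla_kk+(\dv k)k=0$. In type $\{3\}$, its products with $k$ and $m_0$ give $g(\nabla_kk,m_0)=0$ and $\dv k+\theta=0$. Since $\dv k=g(\nabla_kk,\ell)+\theta$, we get
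\[
\nabla_kk=-p\,\theta k,
\]
with $p=\frac12$ or $p=2$, respectively.

Thus an orbit of $k$ lies on a null geodesic $\gamma(r)$, say $k=\phi(r)\gamma'$. As $Ric(k,k)=0$, the Raychaudhuri equation for $\vartheta=\theta/\phi$ is $\vartheta'=-\vartheta^2$, while $\phi'=-p\vartheta\phi$. So $\phi$ is either constant or a multiple of $|r-r_0|^{-p}$. In particular, $\phi$ does not tend to zero at a finite value of $r$.

An orbit defined for a finite time has finite length. The geodesic therefore extends to its endpoint, and this point lies in $U$. Hence $k$ is complete. Now $k(\theta)=-(p+1)\theta^2$ forces $\theta=0$, and the lemma follows.
\end{proof}

The functions $a$ and $c$ do not depend on $m$. Replacing $m$ by $m+rk$ changes $f$ into $f-(c-a)r$. By \eqref{nablak}, $k^\perp$ is tangent to a foliation of $U$ by totally geodesic null surfaces, which we call the \emph{leaves}.

So $g$ is a Kundt metric on $U$. The local form of such metrics is classical (see \cite{CHP}), and foliations of this kind defined on a whole compact three-manifold were studied by Zeghib \cite{Z}. In our case $U$ may be a proper subset of $M$.

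\subsection{Adapted coordinates}

\begin{lemma}\label{normal}
One has $\lambda=-2a^2$, so that $a$ is locally constant. Near each point of $U$ there are coordinates in which $k$ is a multiple of $\partial_v$, one may take $m=\partial_x$, and
\begin{equation}\label{metric}
g=dx^2+E\,(2\,du\,dv+H\,du^2),\qquad E=e^{2ax},\qquad H=vH_1(u,x)+H_0(u,x).
\end{equation}
In these coordinates
\begin{equation}\label{S}
S=P\,du\,dx+Eh\,du^2,\qquad P=\partial_xH_1,\qquad h=-\tfrac12(H_{xx}+2aH_x).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ define the leaves, and take $\partial_v=\nabla u$. The degenerate metric of the leaves is invariant under $k$, so it is $dx^2$ for a function $x$. Hence
\[
g=dx^2+2\,du\,(dv+W dx)+H\,du^2 .
\]
Since $\frac12W_{vv}=Ric(\partial_v,\partial_x)=0$, an affine change of $v$, with coefficients depending on $(u,x)$, brings the metric to the form \eqref{metric} with some functions $E(u,x)>0$ and $H(u,v,x)$.

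The shape operator of the surfaces $x=\text{const}$ is $a\,\mathrm{Id}+\frac12H_x\,du\otimes\partial_v$, where $a=E_x/(2E)$ is the function in \eqref{nablak}. Their Gauss curvature is $K=H_{vv}/(2E)$. The $xx$ and $uv$ components of $Ric$ give
\[
\lambda=-2a_x-2a^2,\qquad \lambda=K-a_x-2a^2 .
\]
Therefore $K=-a_x=a^2+\frac12\lambda$.

Suppose that the $k$-invariant open set $O=\{a^2+\frac12\lambda\ne0\}$ is not empty. On $O$ we may add a function of $u$ to $x$, and repeat the construction, so that $a=a(x)$. Thus the level surfaces of $a$ in $O$ are Lorentzian, with curvature $K\neq0$.

Take $m$ normal to these surfaces. This defines $f$ on all of $O$. For the induced connection $\nabla'$ we have $\nabla'k=fk^\flat\otimes k$. So $k^\flat$ is closed on each surface, and the curvature form is $df\wedge k^\flat$. Hence $k(f)=\pm K$, which contradicts Lemma~\ref{rec}a).

Thus $\lambda=-2a^2$ and $H_{vv}=0$. Reparametrizing $u$, we get $E=e^{2ax}$. The Gauss and Codazzi equations then give \eqref{S}.
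\end{proof}

\begin{remark}\rm
The soliton equation has not been used in Lemmas~\ref{kundt} and~\ref{normal}. Together with \cite{CM,Kl}, they show that the Ricci operator of a compact Lorentzian three-manifold cannot have a positive constant as its only eigenvalue.
\end{remark}

For later use, we note that in \eqref{metric}
\begin{equation}\label{hess}
\Hes u=-2a\,du\,dx+\tfrac12H_1\,du^2,\qquad \dv\partial_x=2a,\qquad \dv\partial_v=0 .
\end{equation}
In type $\{3\}$, \eqref{S} gives
\begin{equation}\label{type3}
k=\frac{P}{2E}\,\partial_v,\qquad m_0=\partial_x+\frac hP\,\partial_v,\qquad c=\frac{P_x}{P}-a,\qquad \dv m_0=a-\frac{P_x}{2P}.
\end{equation}
In type $\{21\}$ we have $P=0$. After a change $(u,v)\mapsto(\psi(u),v/\psi'(u))$ we may assume that
\begin{equation}\label{type2}
H_1=0,\qquad k=\pm\sqrt{|h|/E}\;\partial_v,\qquad c=\frac{h_x}{2h}.
\end{equation}

\begin{lemma}\label{div}
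Let $O$ be a component of $U$ on which $c$ is constant. Then the leaves in $O$ are complete. Moreover, if $k(F)=0$ and $F$, $m(F)$ and $\dv m$ are bounded on $O$, then
\[
\textstyle\int_O\big(m(F)+F\dv m\big)=0.
\]
\end{lemma}

\begin{proof}
Let $\tilde m$ be the choice of $m$ orthogonal to $T$. It is bounded. By \eqref{nablak}, the line field spanned by $k$ has bounded derivative, so $\dv\tilde m$ is bounded too.

For $Y$ tangent to a leaf, $\nabla_Yk=c\,g(Y,\tilde m)k$. Hence $k$ cannot tend to zero along a curve of finite length in a leaf, and the leaves are complete.

The field $F\tilde m$ is then complete on $O$ and has bounded divergence, so $\int_O\dv(F\tilde m)=0$. Finally, if $m=\tilde m+rk$, then $\dv(Fm)-\dv(F\tilde m)=k(Fr)$. This has integral zero by Lemma~\ref{rec}c).
\end{proof}

\subsection{The soliton equation}

Let $X=A\partial_v+B\partial_x+C\partial_u$ satisfy \eqref{soliton}. By \eqref{metric} and \eqref{S}, this means that
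\begin{equation}\label{system}
\left\{
\begin{array}{l}
C_v=0,\qquad B_x=0,\qquad B_v+EC_x=0,\\
\noalign{\smallskip}
A_v=-2aB-C_u,\\
\noalign{\smallskip}
B_u+E(A_x+HC_x)=-\frac12P,\\
\noalign{\smallskip}
X(H)+2(aB+C_u)H+2A_u=-h.
\end{array}\right.
\end{equation}
By the first line, $B_v=-EC_x=\beta(u)$. The $v$-derivative of the third line gives $2\beta'=\beta H_1$, and so $\beta P=0$. Thus $\beta=0$ in type $\{3\}$. In type $\{21\}$, $\beta$ is constant, and applying $\partial_x\partial_v$ to the last line gives $\beta h=0$. In both cases, then,
\begin{equation}\label{X}
B=B(u),\qquad C=C(u),\qquad A_v=-2aB-C',\qquad EA_x=-B'-\tfrac12P .
\end{equation}
The coefficient of $v$ in the last line of \eqref{system} is now
\begin{equation}\label{E1}
(CH_1)_u+BP-4aB'-2C''=\tfrac12P_x+aP .
\end{equation}

We shall see that $C=0$. In that case $X$ is tangent to the leaves, and $B=g(X,m)$ is a function on $U$ which is constant on each leaf. The $x$-derivative of the last line of \eqref{system} then reads
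\begin{equation}\label{E2}
h_x=2Bh-AP-A_xH_1-2A_{ux}.
\end{equation}

\section{Locally homogeneous Ricci solitons}\label{s:hom}

We first give a criterion for homogeneity, and then examine the two Segre types.

\begin{lemma}\label{hom}
Let $O$ be a component of $U$ on which $C=0$, the functions $B$ and $c$ are constant, and $b=B(a+c)\neq0$. Take $m=X/B$, and assume that $S(\ell,m)$ and $S(\ell,\ell)$ are constant on $O$.

Then $M=O=\Gamma\backslash G$, with $g$ and $X$ left-invariant. Here $G=\widetilde{SL}(2,\R)$ if $a\ne0$, and $G=E(1,1)$ if $a=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{div}, $X$ is complete on $O$. Write $k=j(u,x)\partial_v$, so that $c=a+j_x/j$. Then \eqref{X} gives $[X,k]=bk$, and hence $\nabla_km=-ak$. From $\mathcal L_Xg=-S$ and \eqref{nablak} we obtain
\[
[X,\ell]=-b\,\ell+S(\ell,m)\,m+\tfrac12S(\ell,\ell)\,k,\qquad [k,\ell]=2a\,m-fk .
\]
The Jacobi identity for $X,k,\ell$ becomes $X(f)=-b\,\big(f-S(\ell,m)/B\big)$. By Lemma~\ref{rec}b), $f=S(\ell,m)/B$ is constant.

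Since $m$ and $k$ are bounded, \eqref{nablak} now gives $|\nabla k|\le \text{const}\cdot|k|$ on $O$. So $k$ cannot tend to zero at a boundary point, and $O=M$.

The frame $\{k,\ell,m\}$ has constant brackets and constant inner products, and $M$ is compact. Hence $M=\Gamma\backslash G$ and the frame is left-invariant. The brackets above identify $G$.
\end{proof}

\subsection{Segre type $\{3\}$}

We first prove that $C=0$. Put $\varphi=CP$. Differentiating \eqref{E1} in $x$ and multiplying by $C$, we get
\[
X(\varphi)=\tfrac12\varphi_{xx}+a\varphi_x=\tfrac12\Box\varphi .
\]
The function $\psi=4g(SX,SX)$ is smooth on $M$. It equals $\varphi^2$ on $U$ and vanishes outside $U$. On $U$ it satisfies
\[
\tfrac12\Box\psi-X(\psi)=\varphi_x^2 .
\]
By continuity the left-hand side is non-negative on $M$, and its integral is zero. Hence $\varphi_x=0$, and then $C\varphi_u=0$. So $\psi$ is constant.

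Suppose that $\psi\neq0$. Then $U=M$ and $P_x=0$. By \eqref{type3}, $\dv m_0=a$, so $a=0$. Now \eqref{hess} gives $f=(2P_u+PH_1)/P^2$. Thus $m_0(f)=1$, which is impossible on a compact manifold. Therefore $C=0$.

Write $X=Bm_0+qk$ on $U$. Since $\dv X=0$, we have $k(q)=-B\dv m_0$, which is constant along $k$. By Lemma~\ref{rec}a),
\[
k(q)=0,\qquad B\,(P_x-2aP)=0 .
\]
Where $B\neq0$, equation \eqref{E1} becomes $(B-2a)P=4aB'$. This excludes $a=0$, and its $x$-derivative gives $B=2a$. Thus, on a component $O$ of $U$, either $B=0$ or $B=2a\ne0$.

\smallskip
\underline{First case: $B=0$.}
By \eqref{E1}, $P_x=-2aP$. So $c=-3a$ and $\dv m_0=2a$. Lemma~\ref{div} with $F=1$ gives $a=0$. Then $q=2A/P$, and \eqref{X} gives $m_0(q)=-1$. This contradicts Lemma~\ref{div} with $F=\arctan q$.

\smallskip
\underline{Second case: $B=2a\ne0$.}
Here $c=a$ and $k=j(u)\partial_v$. Moreover
\[
P=2jE,\qquad A_x=-j,\qquad qj=A-Bh/P,
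\]
and $H_1-P/(2a)$ depends only on $u$. Equation \eqref{E2} reads $h_x=2Bh-AP+jH_1+2j'$. It yields
\[
q_x=2aq-1-\frac{2a}{P}\Big(H_1+\frac{2j'}{j}\Big)=2aq-2+\mu(u)e^{-2ax}
\]
for some function $\mu$.

Hence $z=q-1/a$ satisfies $z_{xx}=4a^2z$. That is, $X(X(z))=b^2z$ with $b=4a^2$. The field $X$ is complete on $O$ by Lemma~\ref{div}. Applying Lemma~\ref{rec}b) to $X(z)\pm bz$, we get $z=0$.

For $m=X/B$ we thus have $S=2k^\flat m^\flat-a^{-2}(k^\flat)^2$, and Lemma~\ref{hom} applies. Therefore \emph{every soliton of type $\{3\}$ is a left-invariant soliton on a quotient of $\widetilde{SL}(2,\R)$}.

\subsection{Segre type $\{21\}$}

Again we begin with $C=0$. Consider the smooth function
\[
\sigma=S(X,X)=-X\big(g(X,X)\big).
\]
It has integral zero, vanishes outside $U$, and equals $C^2Eh$ on $U$.

Apply $-\frac12(\partial_x^2+2a\partial_x)$ to the last line of \eqref{system}. By \eqref{X}, this operator annihilates $A$. We obtain
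\[
Ch_u+Bh_x+2(aB+C')h=\tfrac12h_{xx}+ah_x ,
\]
and hence
\[
C\sigma_u+B\sigma_x=\tfrac12\sigma_{xx}-a\sigma_x .
\]
Where $\sigma\ne0$, this is a parabolic equation in the variables $(u,x)$.

If $\sigma\not\equiv0$, then $\sigma$ has a positive maximum. By the strong parabolic maximum principle \cite{Ni}, the closed set where the maximum is attained is invariant under the backward flow of $X$. Along such an orbit $g(X,X)$ is unbounded, a contradiction. So $\sigma=0$ and $C=0$.

Equations \eqref{E1} and \eqref{E2} now become
\begin{equation}\label{E3}
aB'=0,\qquad h_x=2Bh+2B''/E .
\end{equation}

\smallskip
\underline{First case: $\lambda<0$.}
On a component $O$ of $U$, the function $B$ is constant and $c=B$. Suppose that $c\neq a$. Then there is a unique choice of $m$ on $O$ for which $f=0$. By \eqref{hess} it has the form $\partial_x+r(u,x)\partial_v$. So $\dv m=2a\neq0$, contradicting Lemma~\ref{div}. Hence $B=c=a$, and Lemma~\ref{hom} applies with $G=\widetilde{SL}(2,\R)$.

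\smallskip
\underline{Second case: $\lambda=0$.}
The function $N=g(X,X)$ is smooth on $M$ and equals $B^2$ on $U$. Let $L$ be a leaf on which $N$ takes a regular value. Then $L$ is an open subset of a compact level surface of $N$, and $dN$ is null and non-zero on $\overline L$.

The function $S(T,T)/dN(T)^2$ is continuous on $\overline L$. It equals $h/(2BB')^2$ on $L$, and it vanishes on $\overline L\setminus L\subset\partial U$. Its absolute value therefore has a maximum in $L$, and at that point $h_x=0$. Since $h_{xx}=2Bh_x$ by \eqref{E3}, we get $h_x=0$ on all of $L$. So the function is a non-zero constant, $L$ is compact, and $c=0$ on $L$.

By Sard's theorem, such leaves are dense in $\{dB\neq0\}$. Hence $c=0$ on the closure of this set. Off that closure, $c=B$ is locally constant. Since $c$ is continuous, for each $c_0\ne0$ the set $\{c=c_0\}$ is open and closed in $U$. If one of these sets is not empty, then Lemma~\ref{hom} applies with $G=E(1,1)$.

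\smallskip
Whenever Lemma~\ref{hom} applies, $X$ is spacelike and the metric belongs to the list of \cite{BCGG} recalled in the Introduction. We have proved the following.

\begin{theorem}\label{th:hom}
Let $(M,g)$ be a Ricci soliton as in Theorem~\ref{th:1}, and let $X$ be any solution of \eqref{soliton}. Then one of the following holds.
\begin{itemize}
\item[a)] $(M,g)$ is as in case i) or ii) of Theorem~\ref{th:1}, and $X$ is spacelike.
\item[b)] $\lambda=0$, $S^2=0$ and $\nabla k^\flat=fk^\flat\otimes k^\flat$ on $U$. The leaves are complete, and $X$ is tangent to them. Each component of $U$ either contains a compact leaf or has $B=0$.
\end{itemize}
\end{theorem}

\section{Compact plane waves}\label{s:waves}

We first decide which plane wave torus bundles are solitons. Then we show that case b) of Theorem~\ref{th:hom} leads to such a bundle. Similar bundles occur in higher dimensions in the work of Derdzinski, Roter and Terek on parallel Weyl curvature (see \cite{Te}).

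\subsection{Ricci solitons on plane wave torus bundles}\label{ss:models}

The metric \eqref{rosen} has $Ric=-(\rho''/\rho)\,du^2$. The isometry $\Phi$ preserves the direction of $\partial_w=\nabla u$ and a lattice. Hence there are constants $\Lambda>0$ and $\nu$ with
\[
\Phi_*\partial_w=\Lambda^{-1}\partial_w,\qquad \Phi_*\partial_y=\Lambda\partial_y+\nu\partial_w,\qquad \Phi^*du=\Lambda\,du,\qquad \Phi^*\rho=\rho/\Lambda .
\]

Assume that the bundle is not flat. A soliton structure on it is steady, by Lemma~\ref{integral}. Averaging over the tori, we may assume that the components of $X$ depend only on $u$. Then \eqref{soliton} holds if and only if
\[
X=A(u)\partial_w+B\partial_y,\qquad B\ \text{constant},\qquad 2A'=\rho''/\rho .
\]

\smallskip
\underline{Unipotent monodromy: $\Lambda=1$.}
Here $I=\R$, $\Phi$ translates $u$ by some $u_0\neq0$, and $\rho$ is periodic. The field $X$ is $\Phi$-invariant if and only if $A(u+u_0)=A(u)+\nu B$, that is,
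\[
2\nu B=\int_0^{u_0}(\rho'/\rho)^2\,du .
\]
Since $\rho$ is not constant, this can be solved for $B$ exactly when $\nu\neq0$.

Every positive function $\rho$ of period $1$ occurs. Indeed, one may take $\Gamma_0=\mathbb Z^2$ and
\[
\Phi(u,y,w)=\big(u+1,\;y-J(u),\;w+y-\tfrac12J(u)\big),\qquad J'=\rho^{-2}.
\]

\smallskip
\underline{Hyperbolic monodromy: $\Lambda\ne1$.}
We may assume that $\Lambda>1$, that $I=(0,\infty)$, and that $\Phi$ multiplies $u$ by $\Lambda$. Then $B=0$ and
\[
2A(u)=\frac{\rho'(u)}{\rho(u)}-\int_u^\infty(\rho'/\rho)^2
\]
define a $\Phi$-invariant solution.

If $\Lambda+\Lambda^{-1}$ is an integer, then every $\rho>0$ with $\rho(\Lambda u)=\rho(u)/\Lambda$ occurs, with $\Phi(u,y,w)=(\Lambda u,\Lambda y,w/\Lambda)$.

\smallskip
Thus \emph{a non-flat plane wave torus bundle is a Ricci soliton if and only if its monodromy is not the identity}.

\subsection{The universal cover}

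Consider the plane wave
\begin{equation}\label{brink}
2\,du\,dv+dx^2-h(u)x^2du^2\qquad\text{on } I\times\R^2 .
\end{equation}
Its local isometries which preserve $u$ and the orientation are the restrictions of the maps
\begin{equation}\label{heis}
(u,v,x)\mapsto\big(u,\;v-\xi'x-\tfrac12\xi\xi'+v_0,\;x+\xi(u)\big),\qquad \xi''=-h\xi .
\end{equation}
These maps form a Heisenberg group $\mathcal H$.

\begin{lemma}\label{dev}
Suppose that $M$ has a parallel null line field, spanned on the universal cover $\widetilde M$ by a complete parallel field $\nabla u$. Suppose also that $u\colon\widetilde M\to I$ is a fibration with connected fibres, and that $Ric=h(u)du^2$. Then $\widetilde M$ is isometric to \eqref{brink}.
\end{lemma}

\begin{proof}
The construction of \eqref{metric} applies, with $a=0$, $H_1=0$ and $H_{xx}=-2h(u)$. A shift of $x$ by a function of $u$, together with a change of $v$, removes the part of $H$ which is affine in $x$. So $\widetilde M$ is locally isometric to \eqref{brink}. By \eqref{heis}, the charts combine into a developing map which preserves $u$.

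On a fibre, the unit field $\tilde m$ orthogonal to $T$ is complete, and $dx(\tilde m)=1$. So $x$ fibres it over $\R$ with connected level curves. On each of these curves, $v$ is a diffeomorphism onto $\R$, because $\nabla u$ is complete. Hence the developing map is bijective.
\end{proof}

\subsection{Wave fronts}

For the rest of this section we assume case b) of Theorem~\ref{th:hom}. By a \emph{front} we mean a compact, connected, embedded, totally geodesic null surface $F\subset M$ with two further properties:
\begin{itemize}
\item $F$ has a null normal field $k_F$ which is parallel along $F$;
\item $S$ is a multiple of $(k_F^\flat)^2$ along $F$.
\end{itemize}
A compact leaf is a front, and a front which meets $U$ is a leaf. Every front is a torus. Since $Ric$ determines the curvature tensor $R$, we also have $R(\cdot,\cdot)k_F=0$ along $F$.

We shall use three elementary facts.
\begin{enumerate}
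\item[(F1)] Near each of its points, a front contains the exponential image of a tangent disc of fixed size, uniformly transverse to $T$. Two fronts which are tangent at a point coincide. Hence disjoint fronts through nearby points are $C^\infty$-close on such discs.

\item[(F2)] A sequence of fronts of bounded area has a subsequence which converges smoothly, as graphs along $T$, to a front. Indeed, each is covered by a bounded number of discs. The limit discs do not cross, so they form an embedded surface $F$. Far enough in the subsequence, each front covers $F$ along $T$. The sheets are ordered by height, so there is only one.

\item[(F3)] If disjoint fronts $F_s$, $0\le s\le t$, fill an embedded copy of $F_0\times[0,t]$, then
\[
\textstyle\area(F_t)\le\area(F_0)+\sqrt2\int_M|\dv T|.
\]
This is Stokes' theorem, since the area element of a null surface is $\sqrt2\,|\iota_T\vol|$.
\end{enumerate}

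\begin{lemma}\label{compact}
Every leaf of $U$ is compact.
\end{lemma}

\begin{proof}
Let $O$ be a component of $U$. We first find one compact leaf in $O$. By Theorem~\ref{th:hom}, we may assume that $B=0$. Then \eqref{X} shows that $X=qk$, with $q$ constant on the leaves. Write $dq=q_1k^\flat$. Since $k^\flat$ is closed, $q_1$ is also constant on the leaves.

Suppose that $q$ is not constant. Apply the coarea formula to $q$ on a non-empty set of the form $\{0<|q_1|<\text{const}\}$. It gives a leaf on which $|\iota_\ell\vol|$ has finite integral. On a leaf, $\iota_T\vol=g(k,T)\,\iota_\ell\vol$, and $k$ is bounded. So this leaf has finite area. It is complete and contains a disc of fixed size about each point, so it is compact.

Suppose that $q$ is constant. Then \eqref{soliton} reads $2qf=\mp1$, so $f$ is a non-zero constant. Hence $|\nabla k|\le\text{const}\cdot|k|$, and $O=M$. On $\widetilde M$ there is a parallel field $\nabla u$, with $u>0$, such that $k^\flat=-f^{-1}d\log u$. Since $k^\flat$ is closed and nowhere zero on the compact manifold $M$, Lemma~\ref{dev} applies. It gives $I=(0,\infty)$ and $h=h_0/u^2$, with $h_0\neq0$.

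Compact models of these homogeneous plane waves were determined in \cite{ABZ}. We give a direct argument for what we need. The group $\Gamma=\pi_1(M)$ lies in the semidirect product of $\mathcal H$ with the group of boosts $(u,v,x)\mapsto(\Lambda u,v/\Lambda,x)$. It contains an element $\gamma$ with $\Lambda\ne1$. The eigenvalues of $\gamma$ on the Lie algebra of $\mathcal H$ are $\Lambda^{-1}$ and $\Lambda^{-p}$, where $p^2-p+h_0=0$. None of them has modulus one.

The fundamental group of a leaf is $\Gamma\cap\mathcal H$. If the leaves were not compact, this group would be free and nilpotent, hence trivial or infinite cyclic. It cannot be infinite cyclic, because $\gamma$ normalizes it. If it is trivial, then $\Gamma$ is abelian. But $\gamma$ is conjugate to a boost, whose centralizer is the group of boosts. So $\Gamma$ would be cyclic, which is impossible for a compact aspherical three-manifold.

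Thus $O$ contains a compact leaf. Near such a leaf $k^\flat$ is exact, so the compact leaves form an open set. To see that this set is closed in $O$, let $L_t$ be the leaves along a transverse segment, and suppose that they are compact for $0\le t<t_0$. If two of them coincide, the leaves between them fill a compact open set, which is all of $M$. Otherwise, (F3) and (F2) give a front tangent to $L_{t_0}$. This front equals $L_{t_0}$, since $L_{t_0}$ is complete.
\end{proof}

The next step extends the foliation across the flat part of $M$. It begins with the classical holonomy argument for compact leaves of codimension one.

\begin{lemma}\label{collar}
Every front $F$ has a collar on its future side which is filled by disjoint fronts, all graphs over $F$ along $T$.
\end{lemma}

\begin{proof}
Let $L\neq F$ be a leaf passing close to $F$ on the future side. It is disjoint from $F$. By (F1), paths in $F$ of bounded length lift to $L$.

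Fix $p\in F$ and two generators of $\pi_1(F,p)$. Lifting a generator defines an increasing map on the small heights of $L$ above $p$. If this map moved some height, then iterating it or its inverse would give an infinite decreasing sequence of heights. This is impossible, since $L$ is compact and transverse to $T$. So $L$ is a graph over $F$.

By (F2), these graphs and their limits form a closed ordered family of disjoint fronts. Let $F'$ and $F''$ be consecutive members of it. The metric is flat between them. So $k_{F'}$ extends over that region to a parallel field $\nabla u$, with $u=0$ on $F'$. The function $u$ is affine along the geodesics of $F''$ and has a maximum there, so it is constant on $F''$. The level sets of $u$ are fronts, and they fill the region.

This proves the lemma if leaves accumulate on $F$ from the future. Otherwise a thin collar is flat, and we use the level sets of $u$ in the same way.
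\end{proof}

\subsection{The fibration}

Let $\gamma(t)$ be an orbit of $T$ starting on a leaf $F_0$. Consider the families of disjoint fronts $F_t\ni\gamma(t)$, $0\le t<t_0$, which fill an embedded copy of $F_0\times[0,t]$ for each $t<t_0$. Such families exist by Lemma~\ref{collar}. Take one which is maximal under extension.

We have $t_0<\infty$. Otherwise $\gamma$ would return close to one of its earlier points, and by (F1) two of the fronts would meet. By (F3) and (F2), and because the fronts are ordered, $F_t$ converges from the past to a front $F_{t_0}$.

The front $F_{t_0}$ cannot meet the open region filled by the $F_t$ with $0<t<t_0$. It must meet $F_0$, since otherwise Lemma~\ref{collar} would extend the family. So it is tangent to $F_0$, and $F_{t_0}=F_0$. The union of the fronts is then open and compact. Hence \emph{$M$ fibres continuously over a circle, with fronts as fibres}.

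We claim that the null line field normal to the fibres is parallel. Let $F$ be a fibre, and choose $\ell$ along $F$ with $g(\ell,k_F)=1$. Use the coordinates $(p,s)\mapsto\exp_p(s\ell)$ near $F$. Since $k_F$ is parallel along $F$, we have $ds=k_F^\flat$ and $\Hes s=0$ along $F$.

Let $s=D_j(p)$ be other fibres converging to $F$. The condition that a graph be totally geodesic expresses all second derivatives of $D_j$ as smooth functions of $(p,D_j,dD_j)$, and it is satisfied by the zero function. Hence a subsequence of $D_j/\|D_j\|_{C^1}$ converges in $C^2$ to a non-zero solution $D$ of the linearized system.

Along any geodesic of $F$, such a solution has the form $D=g(J,k_F)$ for a Jacobi field $J$. Since $R(\cdot,\cdot)k_F=0$, the function $D$ is affine along geodesics. As $F$ is compact, $D$ is a non-zero constant.

It follows that $|dD_j|=o(|D_j|)$ uniformly. So the line spanned by $ds-dD_j$ is parallel to first order at each point of $F$. The fibre $F$ was arbitrary, and the claim follows. In particular the fibration is smooth.

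Lemma~\ref{dev} now identifies $\widetilde M$ with \eqref{brink}. The group $\Gamma_0=\pi_1(F_0)\cong\mathbb Z^2$ lies in $\mathcal H$, and it acts cocompactly on each plane $u=\text{const}$. Two maps \eqref{heis} commute only if the Wronskian of their functions $\xi$ vanishes. So these functions are all multiples of one solution $\rho$. By cocompactness $\rho$ has no zeros, and we take $\rho>0$.

The substitution
\[
x=\rho y,\qquad v=w-\tfrac12\rho\rho'y^2
\]
transforms \eqref{brink} into \eqref{rosen}, and $\Gamma_0$ into a lattice of translations. Let $\Phi\in\pi_1(M)$ generate $\pi_1(M)/\Gamma_0$. It normalizes $\mathcal H$ and $\Gamma_0$, and hence the group of translations. We have proved the following.

\begin{theorem}\label{th:waves}
In case b) of Theorem~\ref{th:hom}, $(M,g)$ is a plane wave torus bundle.
\end{theorem}

The metrics in cases i) and ii) of Theorem~\ref{th:1} are Ricci solitons, because the left-invariant fields of \cite{BCGG} descend to the quotients. Theorem~\ref{th:1} therefore follows from Theorems~\ref{th:hom} and~\ref{th:waves} and Section~\ref{ss:models}. Theorem~\ref{th:2} follows from Theorem~\ref{th:1}, Lemma~\ref{integral} and \cite{CM,Kl}.

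\section{Compact gradient Ricci solitons}\label{s:grad}

We now prove Theorem~\ref{th:3}. In this section $f$ denotes the potential function, so that
\[
\Hes f+Ric=\lambda g .
\]

\subsection{Necessary conditions}

Let $M$ be compact and Lorentzian, with constant scalar curvature and $f$ not constant. The contracted Bianchi identity gives $Ric(\nabla f)=0$. Hence $g(\nabla f,\nabla f)-2\lambda f$ is constant. Evaluating it at a maximum and at a minimum of $f$, we get
\[
\lambda=0,\qquad g(\nabla f,\nabla f)=0 .
\]

A surface of constant curvature is Einstein, so it remains to exclude $n=3$. A self-adjoint operator in Lorentzian signature with a null eigenvector has real eigenvalues. So the Ricci eigenvalues are real on the closure of $\{df\neq0\}$, while $Ric=0$ elsewhere. By Lemma~\ref{integral}, Theorem~\ref{th:hom} applies to a finite cover. Since $g(X,X)=0$, this cover is a non-flat plane wave torus bundle.

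Averaging over the tori, we may assume that $f=f(u)$. Then $f''=\rho''/\rho$, and $z=f'-\rho'/\rho$ satisfies $z'=(\rho'/\rho)^2$.

If $\Lambda=1$, then $z$ is periodic. So $\rho$ is constant and $g$ is flat, a contradiction.

If $\Lambda>1$, then $z$ is non-decreasing and $z(\Lambda u)=z(u)/\Lambda$, so $z\le0$. On the other hand, $\int_u^{\Lambda u}z=\log\Lambda>0$. This is again a contradiction, and hence $n\ge4$.

\subsection{Examples in dimension at least four}

Plane waves are locally steady gradient solitons \cite{BGG}. The difficulty is to make the potential periodic. In dimension four this can be done by twisting the null direction.

Let $\mathcal N$ be a compact quotient of the Heisenberg group, with invariant coframe $dx$, $dy$, $dv+x\,dy$. Let $\rho$ be any positive non-constant function on $S^1=\R/\mathbb Z$. On $S^1\times\mathcal N$ consider the Lorentzian metric
\begin{equation}\label{four}
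g=2\,du\,(dv+x\,dy)+\rho(u)^2(dx^2+dy^2).
\end{equation}
The field $\nabla u=\partial_v$ is parallel.

To find the curvature, replace $v$ by $v+\frac12xy$, rotate $(x,y)$ by an angle with $u$-derivative $1/(2\rho^2)$, and rescale $(x,y)$ by $\rho$. After a further change of $v$, the metric takes the local form
\[
2\,du\,d\tilde v+d\tilde x^2+d\tilde y^2+\Big(\frac{\rho''}{\rho}-\frac1{4\rho^4}\Big)(\tilde x^2+\tilde y^2)\,du^2 .
\]
Thus the scalar curvature vanishes, and
\[
Ric=\Big(\frac1{2\rho^4}-\frac{2\rho''}{\rho}\Big)du^2 .
\]
This tensor is not zero at a maximum of $\rho$.

For $f=f(u)$ we have $\Hes f=f''du^2$. So the steady soliton equation has a periodic solution $f$ if and only if
\begin{equation}\label{balance}
4\int_0^1(\rho'/\rho)^2\,du=\int_0^1\rho^{-4}\,du .
\end{equation}
Multiplying $\rho$ by a positive constant rescales the right-hand side and leaves the left-hand side unchanged. Hence exactly one such multiple satisfies \eqref{balance}.

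Along a geodesic of \eqref{four}, $\dot u$ is constant and
\[
(\rho^2\dot x)^{\displaystyle\cdot}=\dot u\dot y,\qquad (\rho^2\dot y)^{\displaystyle\cdot}=-\dot u\dot x,\qquad (\dot v+x\dot y)^{\displaystyle\cdot}=\rho\rho'(\dot x^2+\dot y^2).
\]
The first two equations are linear in $(x,y)$, and the third gives $v$ by integration. So $g$ is geodesically complete. This gives the following result, which completes the proof of Theorem~\ref{th:3}.

\begin{theorem}
Let $\rho$ be a positive non-constant periodic function, scaled so that \eqref{balance} holds. For every $n\geq4$, the product of \eqref{four} with a flat torus $T^{n-4}$ is a compact, geodesically complete Lorentzian steady gradient Ricci soliton. It has zero scalar curvature and is not Ricci-flat.
\end{theorem}

\end{document}
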